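\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\tv{\tilde v}
\def\SL{\operatorname{SL}}
\def\Im{\operatorname{Im}}

\title[Real rational curves and modular forms]
{Real rational curves on del Pezzo surfaces and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Welschinger invariants of real rational surfaces with $K^2=0$, and hence those of all real del Pezzo surfaces, are Fourier coefficients of quasimodular forms divided by explicit eta-products. We find these forms in anticanonical degrees 1 and 2. For the plane blown up at nine real points we obtain, in every degree, the exact asymptotics of the invariants as the arithmetic genus grows.
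\end{abstract}

\maketitle

\setlength\epigraphwidth{.70\textwidth}
\epigraph{There are five elementary arithmetical operations: addition, subtraction, multiplication, division, and modular forms.}{A saying attributed to Martin Eichler.}

\section{Introduction}
Throughout, a \emph{real rational surface} is a non-singular complex rational surface $Y$ with an anti-holomorphic involution whose fixed set $Y_\R$ is non-empty. A \emph{quasimodular form} is a weighted homogeneous polynomial in the Eisenstein series $E_2$ whose coefficients are modular forms for a congruence subgroup, holomorphic at all cusps.

\subsection{The setting}
Let $Y$ be a real rational surface with $K_Y^2=0$, and let $F=-K_Y$. Consider an anti-invariant class $\beta\in H_2(Y)$ of \emph{degree} $n=F\cdot\beta\ge1$, and write $n-1=k+2s$ with $k,s\ge0$. The \emph{Welschinger invariant} $W_Y(\beta,s)$ counts the real rational pseudo-holomorphic curves of class $\beta$ through $k$ real points and $s$ conjugate pairs of points, each solitary node contributing a factor $-1$ \cite{W}. It does not depend on how the real points are distributed among the components of $Y_\R$ \cite[Theorem 1.3]{Br2}. The corresponding count of complex curves is denoted by $N(\beta)$.

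Blowing up a real point does not change the invariants of the classes pulled back. So these numbers include the Welschinger invariants of all real del Pezzo surfaces with real points.

Adding $F$ to $\beta$ raises the arithmetic genus and keeps the number of constraints. We collect the resulting invariants in the series
$$
h^Y_{\beta,s}(\tau)=\sum_{l\in\Z}W_Y(\beta+lF,s)\,q^{(\beta+lF)^2/2n},\qquad q=e^{2\pi i\tau}.
$$
The letter $X$ is reserved for the plane blown up at nine real points, and for $Y=X$ we drop $Y$ from the notation. Finally, we put
$$
P=\frac1{\eta(\tau)^8\eta(2\tau)^2}=q^{-1/2}(1+8q+46q^2+\dots),\qquad
\vartheta=\frac{\eta(\tau)^2}{\eta(2\tau)}=\sum_{l\in\Z}(-1)^lq^{l^2}.
$$

\subsection{Main results}
Our principal result holds in all degrees, for all real structures, and for any number of conjugate pairs.

\begin{theorem}\label{main-1}
Let $Y$ be a real rational surface with $K_Y^2=0$, and let $r=4+\frac12\chi(Y_\R)$. For every class $\beta$ of degree $n$ and every $s$, the function $P^{-n}h^Y_{\beta,s}$ is a quasimodular form of weight $6n-6+\frac r2$. If $Y=X$, it is a form for $\Gamma_0(2)\cap\Gamma(n)$.
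\end{theorem}

Such forms span a finite-dimensional space, so in each degree finitely many invariants determine all the others. In the two lowest degrees the answer is as follows, with $\sigma_5(l)=\sum_{d\mid l}d^5$ and $U=\sum_{l\ge1}\sigma_5(l)(q^l-q^{2l})$.

\begin{theorem}\label{main-2}
If $n=1$, then $h^Y_{\beta,0}=P\vartheta^r$. If $n=2$ and $Y=X$, then
$$
P^{-2}h_{\beta,0}=
\begin{cases}
U+\frac1{16}\,q\frac{d}{dq}\vartheta^8&\text{if }\beta\in2H_2(X)+\Z F,\\[2pt]
\frac1{32}\bigl(\sum_{l\ \mathrm{odd}}\sigma_5(l)q^{l/2}-\eta(\tau)^{12}\bigr)&\text{if }\beta^2\equiv2\bmod4,\\[2pt]
U&\text{otherwise.}
\end{cases}
$$
\end{theorem}

Modularity also determines the growth of the invariants, and thus gives lower bounds for the number of real curves.

\begin{theorem}\label{main-3}
Fix $k,s\ge0$. For the classes $\beta\in H_2(X)$ of degree $k+2s+1$ we have, as $\beta^2\to\infty$,
$$
W(\beta,s)\sim\frac{4^{-k-s}\pi^{-s}}{16\sqrt6}\Bigl(\frac{\beta^2}{3}\Bigr)^{(2k+2s-13)/4}e^{\pi\sqrt{3\beta^2}}.
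$$
In particular, $W(\beta,s)>0$ for large $\beta^2$. Moreover, $\log W(\beta,s)/\log N(\beta)\to\sqrt3/2$.
\end{theorem}

\subsection{The context}
Finashin and Kharlamov \cite{FK1} divided the real lines on a del Pezzo surface of degree 1 into hyperbolic and elliptic ones, and showed that their signed count on a Bertini pair of surfaces is always 16. They went on to curves of anticanonical degree 2 in \cite{FK2}. We ask what structure governs the counts of real rational curves of all degrees on these surfaces, class by class. The number 16 reappears in the answer as a coefficient of $\vartheta^8$, the form through which the complex curves enter the real count (see Subsection \ref{Bertini}).

Over $\C$, the series of degree 1 was found by Bryan and Leung \cite{BL}. Modularity in higher degrees was predicted, for the local invariants, in \cite{MNW} and \cite{HST}. For the Gromov--Witten invariants of the rational elliptic surface it was proved in all genera by Oberdieck and Pixton \cite{OP}.

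Over $\R$, the closest result known to us is the real Yau--Zaslow formula of Kharlamov and R\u asdeaconu \cite{KR} for K3 surfaces. It involves no point constraints, and our formula for $n=1$ has the same shape, with 12 in place of 24. Individual Welschinger invariants of rational surfaces can be computed by the algorithms of \cite{HS}, \cite{Br1}, \cite{CZ1}, \cite{Br2}; see also \cite{AB} for their relation to BPS polynomials. To our knowledge, their modularity has not been established before. The ratio $\sqrt3/2$ should be compared with the ratio 1 found by Itenberg, Kharlamov and Shustin along the multiples of a class \cite{IKS}.

Our geometric input consists of the Bryan--Leung formula, Solomon's open WDVV relations as proved by Chen \cite{Ch}, and Brugall\'e's surgery formula \cite{Br2}. The main new step, Lemma \ref{covariance}, is the covariance of a part of Solomon's relations under conformal transformations of $H_2(X;\C)$. It is similar in spirit to Dubrovin's inversion symmetry of the closed WDVV equations \cite{Du}.

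\section{Preliminaries}
\subsection{Generating functions}
Let $L,\ell_1,\dots,\ell_9\in H_2(X)$ be the classes of a line and of the exceptional curves, and put $S=\ell_9+\frac12F$. Then $F^2=S^2=0$ and $F\cdot S=1$. The orthogonal complement of $F$ and $S$ is the lattice $E_8$. On it we use the positive form $(\lambda,\mu)=-\lambda\cdot\mu$, extended bilinearly to $E_8\otimes\C$, and write $|z|^2=(z,z)$. We use the coordinates
$$
y=2\pi i(\sigma F+\tau S-z),\qquad \sigma\in\C,\quad\Im\tau>0,\quad z\in E_8\otimes\C.
$$
For $\beta=nS+mF+\lambda$ we have $\beta^2=2nm-|\lambda|^2$ and $e^{\beta\cdot y}=e^{2\pi in\sigma}q^me^{2\pi i(\lambda,z)}$. Set
$$
Z_{n,s}=\sum_{F\cdot\beta=n}W(\beta,s)e^{\beta\cdot y},\qquad
C_n=\sum_{F\cdot\beta=n}N(\beta)e^{\beta\cdot y},\qquad \Phi_n(y)=C_n(2y).
$$
Recall that $|W(\beta,s)|\le N(\beta)$, and that $N(\beta)=0$ if $\beta^2<n-2$.

Being deformation invariants, $W$ and $N$ are preserved by permutations of the nine points and by the standard Cremona transformation. These generate the affine Weyl group of $E_8$, whose translations shift $\lambda$ by arbitrary elements of $nE_8$. So, for given $n$, the series $h_{\beta,s}$ depends only on the class $\mu$ of $\lambda$ in $E_8/nE_8$, and
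\begin{equation}\label{theta}
Z_{n,s}=\sum_{\mu}h_{\mu,s}\,\theta_{n,\mu},\qquad
\theta_{n,\mu}=e^{2\pi in\sigma}\sum_{\lambda\in\mu}q^{|\lambda|^2/2n}e^{2\pi i(\lambda,z)}.
\end{equation}
The same applies to $C_n$. With $\Theta=\theta_{1,0}$, the Bryan--Leung formula \cite{BL} reads $C_1=\Theta/\eta^{12}$. Hence
\begin{equation}\label{Phi1}
\Phi_1=P^2\vartheta^8\,\theta_{2,0}.
\end{equation}

\subsection{WDVV relations}
For $a\in H_2(X;\C)$ we denote by $f_a$ the derivative of $f(y)$ along $a$. We say that $f$ has \emph{degree} $n$ if $f_F=nf$. The intersection product of two gradients is denoted by
$$
[f,g]=f_Fg_S+f_Sg_F-\sum_i f_{e_i}g_{e_i},
$$
where $e_1,\dots,e_8$ is an orthonormal basis of $E_8\otimes\R$. In subscripts we abbreviate $e_1$ to $e$. Introduce the formal series in $u$ and $t$
$$
\Omega=\sum_{k,s\ge0} Z_{k+2s+1,s}\frac{u^kt^s}{k!\,s!},\qquad
C=\sum_{n\ge1} C_n\frac{t^{n-1}}{(n-1)!},\qquad
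\Phi=\sum_{n\ge1}\Phi_n\frac{(-2t)^{n-1}}{(n-1)!}.
$$
The closed WDVV equation \cite{RT} for the divisors $e,e,F,F$ is
\begin{equation}\label{closed}
C_{tFF}=[C_{ee},C_{FF}]-[C_{eF},C_{eF}].
\end{equation}

\begin{theorem}[Solomon, Chen]
For all $a,b,c\in H_2(X;\C)$,
\begin{equation}\label{R1}
(a\cdot b)\Omega_{tu}+\Omega_{ab}\Omega_{uu}-\Omega_{au}\Omega_{bu}=\tfrac18[\Phi_{ab},\Omega_u]+\tfrac18\Phi_{abt},
\end{equation}
\begin{multline}\label{R2}
(a\cdot b)\Omega_{tc}-(a\cdot c)\Omega_{tb}+\Omega_{ab}\Omega_{uc}-\Omega_{ac}\Omega_{ub}\\
=\tfrac18[\Phi_{ab},\Omega_c]-\tfrac18[\Phi_{ac},\Omega_b].
\end{multline}
\end{theorem}

These are the first and the third relations of \cite[Theorem 1.1]{Ch}, written for generating functions and converted to Welschinger's signs by \cite[Theorem 12.1]{CZ2}. With these signs the first one appears in \cite[Theorem 1]{CZ1}. Chen states the third one for $a\cdot b=1$, $a\cdot c=0$. The general case follows, since \eqref{R2} is trilinear and skew-symmetric in $b,c$.

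\begin{lemma}\label{growth}
The series $C_n$ and $Z_{n,s}$ converge for $\Im\tau>0$. For $\Im\tau\le1$ we have $h_{\beta,s}(\tau)=O\bigl((\Im\tau)^{-A}e^{\pi n/\Im\tau}\bigr)$ with some $A=A(n)$.
\end{lemma}

\begin{proof}
By \eqref{closed}, $C_n$ is a homogeneous polynomial of degree $n$ in the derivatives of $C_1=\Theta/\eta^{12}$. So it converges, and it satisfies the stated bound for imaginary $\tau$ and $z=\sigma=0$. At such points all its terms are non-negative and the $\theta_{n,\mu}$ are bounded below. It remains to use $|W|\le N$.
\end{proof}

\subsection{Weights}
For $\gamma\in\SL_2(\R)$ with bottom row $(\gamma_1,\gamma_2)$ put $j=\gamma_1\tau+\gamma_2$ and $x=\gamma_1/j$, and let $\gamma$ act by
$$
(\tau,z,\sigma)\mapsto\bigl(\gamma\tau,\ z/j,\ \sigma-\tfrac12x|z|^2\bigr).
$$
We use the classical transformation laws of theta functions (cf.\ \cite{EZ}). The span of the $\theta_{n,\mu}$ is preserved by $\theta\mapsto j^{-4}\theta\circ\gamma$ for $\gamma\in\SL_2(\Z)$. The subgroup $\Gamma(n)$ acts on it trivially, and the inversion $\iota:\tau\mapsto-1/\tau$ acts by the finite Fourier transform on $E_8/nE_8$.

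Let $\Gamma=\Gamma_0(2)$, and define a character $\kappa$ of $\Gamma$ by $P\circ\gamma=\kappa(\gamma)j^{-5}P$. We say that a holomorphic function $f$ of degree $n$ has \emph{weight} $w$ if, for $\gamma\in\Gamma$, the function $\kappa(\gamma)^{-n}j^{-w}f\circ\gamma$ is a polynomial in $x$ whose coefficients are holomorphic and independent of $\gamma$. If this function always equals $f$, we call $f$ \emph{pure}, and then we allow $f$ to be meromorphic. For example, $P\Theta$ is pure of weight $-1$, and $\Phi_1$ is pure of weight $-2$ by \eqref{Phi1}.

\begin{lemma}\label{weights}
\begin{enumerate}
\item Weights add under multiplication. Differentiation along $F$, $e_i$, $S$ raises the weight by $0$, $1$, $2$, respectively.
\item If $f$ is holomorphic and $P\Theta f$ has weight $w-1$, then $f$ has weight $w$.
\item If $Z_{n,s}$ has weight $w$, then $P^{-n}h_{\mu,s}$ is a polynomial in $E_2$ of total weight $w+5n-4$ whose coefficients are modular forms for $\Gamma\cap\Gamma(n)$, possibly with poles at the cusps. There are no such poles if $(P^{-n}h_{\mu,s})\circ\gamma$ has polynomial growth as $\tau\to i\infty$ for every $\gamma\in\SL_2(\Z)$.
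\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from $\partial_\tau j=xj$, $\partial_\tau x=-x^2$ and the chain rule:
\begin{align*}
(\partial_{z_i}f)\circ\gamma&=j\,(\partial_{z_i}+xz_i\partial_\sigma)(f\circ\gamma),\\
(\partial_\tau f)\circ\gamma&=j^2\bigl(\partial_\tau+x\textstyle\sum z_i\partial_{z_i}+\frac12x^2|z|^2\partial_\sigma\bigr)(f\circ\gamma).
\end{align*}
Elements $\gamma$ with distinct ratios $\gamma_2/\gamma_1$ give values of $x$ that are distinct at every $\tau$. So the coefficients of a polynomial in $x$ are recovered holomorphically, by interpolation, from finitely many $\gamma$. This proves (2).

In (3), interpolation shows that the coefficients are combinations of the $\theta_{n,\mu}$ over the functions of $\tau$. Hence, for $\gamma\in\Gamma\cap\Gamma(n)$, the function $j^{4-w-5n}(P^{-n}h_{\mu,s})\circ\gamma$ is a polynomial in $x$ with coefficients independent of $\gamma$. Its top coefficient transforms as a modular form. Subtracting a multiple of it times a power of $E_2$ lowers the degree in $x$, and we continue by induction, as in \cite{KZ}. By Lemma \ref{growth} and interpolation, the coefficients obtained grow at most exponentially at each cusp. Under the last hypothesis they grow at most polynomially.
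\end{proof}

\section{Proof of main theorems}
Until Subsection \ref{other} we work with $Y=X$.

\subsection{Conformal covariance}
Put $Z=P\Theta$ and $\Psi=\Phi_1$. Choose $v\in E_8\otimes\C$ with $(v,v)=0$, so that the plane spanned by $F$ and $v$ is totally isotropic. For $a,b,c$ in this plane let
$$
M_{abc}=[\Psi_{ab},Z_c]-[\Psi_{ac},Z_b]-\tfrac16E_2\,(Z_{ab}\Psi_c-Z_{ac}\Psi_b).
$$
Let $\tv=v-(Z_v/Z)F$. Substituting this vector \emph{after} all differentiations, we get $Z_{\tv}=0$ and three meromorphic functions
$$
A_v=Z_{\tv\tv},\qquad B_v=Z\,\Psi_{\tv\tv},\qquad Q_v=M_{\tv\tv F}.
$$

\begin{lemma}\label{covariance}
The functions $A_v$, $B_v$, $Q_v$ are pure of weights $1$, $-1$, $1$.
\end{lemma}

\begin{proof}
The definitions make sense for any functions $Z\ne0$ and $\Psi$ of degrees 1 and 2, and any function $E(\tau)$ in place of $E_2$. The group $\SL_2(\R)$ acts on such triples by
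$$
(Z,\Psi,E)\mapsto\bigl(j\,Z\circ\gamma,\ j^2\,\Psi\circ\gamma,\ j^{-2}E\circ\gamma-\tfrac{6x}{\pi i}\bigr),
$$
and $\Gamma$ sends our triple to $(\kappa Z,\kappa^2\Psi,E_2)$. So it suffices to show that $A_v,B_v,Q_v$ depend on the triple equivariantly, with the stated weights. This is clear for the upper unipotent subgroup. For the lower one we check it infinitesimally.

Let $K$ be the vector field $(F\cdot y)y-\frac12(y\cdot y)F$, and let $L_p=K+p\,(F\cdot y)$. Up to the factor $-1/2\pi i$, the infinitesimal action is
$$
\delta Z=L_{-1}Z,\qquad\delta\Psi=L_{-2}\Psi,\qquad\delta E=L_2E+12.
$$
Direct differentiation gives, for $a\cdot F=0$,
\begin{gather}
(L_pf)_a=L_{p+1}f_a-(a\cdot y)f_F,\label{comm1}\\
[Kf,g]+[f,Kg]=L_2[f,g].\label{comm2}
\end{gather}
Say that a multilinear form $T$ on our plane has \emph{type} $p$ if
$$
\delta T_{ab\dots}=L_pT_{ab\dots}-(a\cdot y)T_{Fb\dots}-(b\cdot y)T_{aF\dots}-\dots.
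$$
Types add under multiplication. Since the plane is isotropic, \eqref{comm1} shows that $Z_c$, $Z_{ab}$, $\Psi_c$, $\Psi_{ab}$ have types $0$, $1$, $-1$, $0$. By \eqref{comm2}, the form $[\Psi_{ab},Z_c]$ satisfies the equation of type 2 with the extra terms
$$
-\Psi_{Fb}Z_{ac}-\Psi_{aF}Z_{bc}-\Psi_{abc}Z_F.
$$
After skew-symmetrization in $b,c$ they become $2(Z_{ab}\Psi_c-Z_{ac}\Psi_b)$. In $\delta M$ this is cancelled by the term 12 of $\delta E$. Thus $M$ has type 2.

Finally, $\delta(Z_v/Z)=L_1(Z_v/Z)-v\cdot y$. Hence substituting $\tv$ for an argument preserves the type, while substituting $F$ lowers it by 1. So $A_v,B_v,Q_v$ are scalars of types $1,-1,1$, as required.
\end{proof}

\begin{lemma}\label{independence}
There are isotropic $v,v'\in E_8\otimes\C$ with $A_vB_{v'}-A_{v'}B_v\not\equiv0$.
\end{lemma}

\begin{proof}
Let $R(z)=\sum e^{2\pi i(\alpha,z)}$, the sum being over the roots $\alpha$ of $E_8$. At $\sigma=0$,
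$$
A_v=P\bigl(qR_{vv}(z)+O(q^2)\bigr),\qquad
B_v=4P^3\bigl(q^2(R_{vv}(2z)+R_v(z)^2)+O(q^3)\bigr).
$$
Take roots $\alpha,\alpha'$ with $(\alpha,\alpha')=1$, and isotropic $v,v'$ with $(v,\alpha)=(v',\alpha')=1$ and $(v,\alpha')=(v',\alpha)=0$. Since $(2\alpha+\alpha',\alpha)=5$, the vector $2\alpha+\alpha'$ splits into three roots in only one way. Therefore $e^{2\pi i(2\alpha+\alpha',z)}$ occurs in the leading term of $A_vB_{v'}-A_{v'}B_v$ with coefficient $-8P^4q^3$.
\end{proof}

\subsection{Degrees 1 and 2}
Since $W(\ell_9,0)=1$, we have $Z_{1,0}=\rho Z$, where $\rho=1+O(q)$ is a power series in $q$. Put
$$
g=\frac q\rho\,\frac{d\rho}{dq},\qquad Z^*=Z_{2,0}-\tfrac1{48}E_2\Psi.
$$

\begin{proposition}\label{start}
We have $Z_{1,0}=P\Theta$, and $Z^*$ is pure of weight $0$.
\end{proposition}

\begin{proof}
Set $u=t=0$ in \eqref{R2} and take $a,b,c$ in the isotropic plane. The gradient of $\rho$ is $g\rho F$, so after division by $\rho$ we get
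$$
Z_{ab}Z^*_c-Z_{ac}Z^*_b=\tfrac18M_{abc}+\tfrac14g\,(\Psi_{ab}Z_c-\Psi_{ac}Z_b).
$$
For $(a,b,c)=(\tv,\tv,F)$ this becomes
$$
16A_vZ^*-2B_v\,g=Q_v.
$$
Write this equation for the two vectors of Lemma \ref{independence} and solve the system. By Lemma \ref{covariance}, $Z^*$ is pure of weight 0 and $g$ is pure of weight 2.

The latter means that each $\gamma\in\Gamma$ multiplies $\rho$ by a constant. The group $\Gamma/\{\pm1\}$ is generated by $\tau\mapsto\tau+1$ and an involution, so $\rho^2$ is $\Gamma$-invariant. It is holomorphic in the upper half-plane and at $\infty$.

At the cusp 0 the local parameter is $e^{\pi i\tau'}$, where $\tau=-1/\tau'$. Up to a power of $\tau'$, the function $P$ grows there as $e^{3\pi\Im\tau'/4}$. So Lemma \ref{growth} gives, in degree $n$,
\begin{equation}\label{cusp0}
P^{-n}h_{\beta,s}=O\bigl(|\tau'|^{A'}e^{\pi n\Im\tau'/4}\bigr).
\end{equation}
Thus $\rho^2$ grows more slowly than a simple pole. Hence it is constant, and $\rho=1$.
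\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2} for $Y=X$]
The case $n=1$ has just been proved. For $n=2$, write $P^{-2}Z^*=\sum f_\mu\theta_{2,\mu}$. Then $f_\mu=P^{-2}h_{\mu,0}$ for $\mu\ne0$, and $f_0=P^{-2}h_{0,0}-\frac1{48}E_2\vartheta^8$. By Proposition \ref{start}, the $f_\mu$ transform as forms of weight 6 for $\Gamma(2)$. They are holomorphic at $\infty$, at $0$ by \eqref{cusp0}, and at $1$ because $f_\mu(\tau+1)=\pm f_\mu(\tau)$.

The space of such forms has dimension 4. Its periodic part is spanned by $E_6(\tau)$ and $E_6(2\tau)$, and its anti-periodic part by $\eta^{12}$ and $\sum_{l\text{ odd}}\sigma_5(l)q^{l/2}$. So each $f_\mu$ is determined by its coefficients at the powers of $q$ below $q^2$, that is, by the numbers $W(\beta,0)$ with $\beta^2<4$. Those with $\beta^2<0$ vanish.

The Weyl group has three orbits on $E_8/2E_8$, corresponding to the three cases of the theorem. In these cases the remaining numbers are, respectively,
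$$
W(2\ell_9+F,0)=0,\qquad W(3L-\ell_1-\dots-\ell_7,0)=8,\qquad W(L-\ell_1,0)=1.
$$
The first vanishes because the class meets $\ell_9$ negatively. The second is the classical signed count of real rational cubics through eight real points. The functions in the theorem have these initial coefficients, and they give modular $f_\mu$, since $q\frac d{dq}\vartheta^8-\frac13E_2\vartheta^8$ is a modular form of weight 6 for $\Gamma$.
\end{proof}

Table \ref{values} lists the first values. The numbers 46 and 224 were not used in the proof. They agree with the invariants of the class $-2K$ on del Pezzo surfaces of degrees 1 and 2 computed in \cite{Br1}.

\begin{table}[h]
\caption{The invariants $W(\beta,0)$ in degree 2}\label{values}
\begin{tabular}{c||ccccc}
$\beta^2$&0&2&4&6&8\\
\hline\hline
$\beta\in2H_2(X)+\Z F$&0&--&46&--&896\\
other classes&1&8&48&224&912
\end{tabular}
\end{table}

\subsection{Higher degrees}\label{recursions}
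We use two specializations of the open relations. Taking $a=b=F$ and $t=0$ in \eqref{R1} gives
\begin{equation}\label{recA}
\Omega_{FF}\Omega_{uu}-\Omega_{Fu}^2=\tfrac12[\Phi_1,\Omega_u]-4\Phi_2\qquad(t=0).
\end{equation}
For $n\ge3$, its part of degree $n+1$ expresses $Z_{1,0}Z_{n,0}$ as a linear combination of the products $Z_{i,0}Z_{n+1-i,0}$ with $2\le i\le n-1$, of $[\Phi_1,Z_{n-1,0}]$ and, if $n=3$, of $\Phi_2$. Taking $a=b=e$ and $c=F$ in \eqref{R2} gives
\begin{equation}\label{recB}
\Omega_{tF}=\Omega_{ee}\Omega_{uF}-\Omega_{eF}\Omega_{ue}-\tfrac18[\Phi_{ee},\Omega_F]+\tfrac18[\Phi_{eF},\Omega_e].
\end{equation}
For $s\ge1$, this expresses $Z_{n,s}$ as a quadratic form in the derivatives of functions of lower degree.

\begin{proposition}\label{all-weights}
The function $Z_{n,s}$ has weight $n-2$.
\end{proposition}

\begin{proof}
By \eqref{closed} and Lemma \ref{weights}(1), $\Phi_n$ has weight $2n-4$; its degree is $2n$. For $n\le2$ the claim follows from Proposition \ref{start}, and we continue by induction. Each term of degree $n$ on the right of \eqref{recB} has weight $n-2$, which settles the case $s\ge1$. Each term in the expression for $Z_{1,0}Z_{n,0}$ has weight $n-3$, and Lemma \ref{weights}(2) settles the case $s=0$.
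\end{proof}

\subsection{Behavior at the cusps}\label{cusps}
The division by $\Theta$ in the last step could create poles at the cusps. We exclude them using the fact that the covering radius of $E_8$ is 1.

Fix $\gamma\in\SL_2(\Z)$ and $\xi\in E_8\otimes\R$. Let $f$ be an element of degree $n$ of the differential ring generated by all the $Z_{n,s}$ and $\Phi_n$. Then
\begin{equation}\label{expansion}
(P^{-n}f)\circ\gamma=e^{2\pi in\sigma}\sum_{m,\lambda}c_{m,\lambda}(\tau,z)\,q^me^{2\pi i(\lambda,z)},
\end{equation}
where the $c_{m,\lambda}$ lie in a finite-dimensional space of rational functions, the exponents $m$ have a common denominator, and $m-|\lambda|^2/2n$ is bounded below. For $Z_{n,s}$ this follows from Proposition \ref{all-weights} and Lemma \ref{weights}(3), and for $\Phi_1$ from \eqref{Phi1}. The property is preserved by products and derivatives. Define
$$
\nu(f)=\min\bigl\{m+(\lambda,\xi)+\tfrac n2|\xi|^2\ :\ c_{m,\lambda}\ne0\bigr\}.
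$$
The minimum is attained on finitely many terms, so $\nu(ff')=\nu(f)+\nu(f')$. Differentiation does not decrease $\nu$, because $\gamma$ acts rationally and the logarithmic derivative of $P$ is a combination of $E_2(\tau)$ and $E_2(2\tau)$.

The term of $\theta_{n,\mu}$ indexed by $\lambda$ has the value $|\lambda+n\xi|^2/2n$. In particular,
$$
d:=\nu(Z_{1,0})=\tfrac12\operatorname{dist}(\xi,E_8)^2\le\tfrac12.
$$

\begin{lemma}\label{valuation}
We have $\nu(\Phi_n)\ge nd$ and $\nu(Z_{n,s})\ge d$ for all $n,s$.
\end{lemma}

\begin{proof}
First let $f$ be $\Phi_1$ or $Z_{2,0}$, and write $(P^{-2}f)\circ\gamma=\sum f_\mu^\gamma\theta_{2,\mu}$. By \eqref{Phi1} and Theorem \ref{main-2}, the $f^\gamma_\mu$ are power series in $q^{1/2}$ with coefficients rational in $\tau$. The terms with $\mu=0$ have values at least $2d$. As $d\le\frac12$, to get $\nu(f)\ge d$ it suffices to show that $f^\gamma_\mu$ has no constant term for $\mu\ne0$. Since $\Phi_1$ and $Z^*$ are pure, only $\gamma=1$ and $\gamma=\iota$ need to be considered.

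For $\gamma=1$ this is clear from the formulas. For $\gamma=\iota$ it means that all theta coefficients of $P^{-2}f$ have the same constant term at the cusp 0. For $\Phi_1$ these terms are zero, since $\vartheta^8$ vanishes there. For $Z_{2,0}$, put $q=e^{-\e}$ and let $\e\to0$. We have $\sum\sigma_5(l)q^l\sim\frac{8}{63}\pi^6\e^{-6}$ and
$$
\sum_{l\text{ odd}}\sigma_5(l)q^{l/2}=\sum_{l\ge1}\sigma_5(l)\bigl(q^{l/2}-33q^l+32q^{2l}\bigr).
$$
So each of the three forms in Theorem \ref{main-2} equals
\begin{equation}\label{constant}
\pi^6/(8\e^6)
\end{equation}
up to an exponentially small error, as required.

Now \eqref{closed} gives $\nu(\Phi_n)\ge nd$. By induction, every term in the expressions of Subsection \ref{recursions} has $\nu\ge2d$. Division by $Z_{1,0}$ subtracts exactly $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1} for $Y=X$]
Write $(P^{-n}Z_{n,s})\circ\gamma=\sum f^\gamma_\mu\theta_{n,\mu}$, and apply Lemma \ref{valuation} with $\xi=-\lambda/n$, where $\lambda\in\mu$. We obtain
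\begin{equation}\label{orders}
\operatorname{ord}_qf^\gamma_0\ge0,\qquad \operatorname{ord}_qf^\gamma_\mu>0\quad\text{for }\mu\ne0.
\end{equation}
So all the functions $(P^{-n}h_{\mu,s})\circ\gamma$ have polynomial growth. It remains to apply Lemma \ref{weights}(3) with $w=n-2$.
\end{proof}

\subsection{Other real structures}\label{other}
Suppose that $Y''$ is obtained from $Y'$ by a surgery along a real Lagrangian sphere of class $\alpha$, with $\chi(Y''_\R)=\chi(Y'_\R)+2$. Brugall\'e's formula \cite[Theorem 2.1]{Br2} states that
$$
W_{Y''}(\beta,s)=\sum_{l\in\Z}(-1)^lW_{Y'}(\beta-l\alpha,s).
$$
By \cite[Theorem 1.8]{Br2}, the invariants of any real rational surface $Y$ with $K_Y^2=0$ are obtained from those of $X$ by successive applications of this formula. As $\chi(X_\R)=-8$, their number is $r$. The classes $\alpha_1,\dots,\alpha_r$ involved have square $-2$ and are orthogonal to each other, to $F$ and to $\beta$. Therefore
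$$
h^Y_{\beta,s}=\sum_{l\in\Z^r}(-1)^{l_1+\dots+l_r}\,q^{(l_1^2+\dots+l_r^2)/n}\,h_{\beta-l_1\alpha_1-\dots-l_r\alpha_r,\,s}.
$$
The last factor depends only on $l$ modulo $n$. So $h^Y_{\beta,s}$ is a finite combination of the series $h_{\mu,s}$, with theta series of weight $r/2$ as coefficients. For $n=1$ it equals $P\vartheta^r$. This completes the proof of Theorems \ref{main-1} and \ref{main-2}.\qed

\section{From modularity to asymptotics}
\subsection{The leading term at the cusp 0}
Let $q=e^{-\e}$, and take $\gamma=\iota$, $\xi=0$ in Subsection \ref{cusps}. Then $\nu\ge0$ on our ring, and the elements with $\nu>0$ form a differential ideal. It contains all the $\Phi_n$, since $\vartheta^8$ vanishes at the cusp 0. Thus the complex curves disappear from the WDVV relations for the leading terms.

The leading terms of $P$ and of $Z_{1,0}$ at this cusp are, respectively,
$$
\Bigl(\frac\e{2\pi}\Bigr)^4\frac\e\pi\,e^{3\pi^2/2\e}\qquad\text{and}\qquad
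G=\frac\e\pi\exp\Bigl(\frac{3\pi^2}{2\e}+2\pi i\sigma-\frac{2\pi^2|z|^2}\e\Bigr).
$$
By \eqref{orders}, the leading term of $Z_{n,s}$ is $c_{n,s}(\e)G^n$, where $c_{n,s}$ is a Laurent polynomial. Inverting the finite Fourier transform, we get for every $\beta$ of degree $n$
\begin{equation}\label{major}
P^{-n}h_{\beta,s}=n^{-4}(2\pi/\e)^{4n-4}c_{n,s}(\e)
\end{equation}
up to an error which is exponentially small as $\e\to0$ with $|\arg\e|\le\pi/4$. In particular, $c_{1,0}=1$, and $c_{2,0}=\pi^2/8\e^2$ by \eqref{constant}.

\begin{lemma}\label{Lagrange}
For $n=k+2s+1$ we have $c_{n,s}=n^{k+s-2}\,(\pi^2/4\e^2)^{k+s}\,\e^{-s}$.
\end{lemma}

\begin{proof}
The series $\Omega^0=\sum c_{n,s}G^nu^kt^s/k!s!$ satisfies \eqref{recA} and \eqref{recB} with $\Phi=0$. At $z=0$ we have $\Omega^0_e=0$ and $\Omega^0_{ee}=\Omega^0_F/\e$. So $V=\Omega^0_F$ satisfies
$$
V_F\,\Omega^0_{uu}=V_u^2\quad(t=0),\qquad V_t=VV_u/\e.
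$$
These equations determine all $c_{n,s}$ from $c_{1,0}=1$ and $c=c_{2,0}$. We claim that their solution is defined by
$$
V=G\exp\bigl(2c\,(uV+tV^2/\e)\bigr).
$$
The second equation follows by implicit differentiation. At $t=0$ we find $V_u=2cVV_F$, hence $\Omega^0_u=cV^2$. This gives the first equation and the correct value of $c_{2,0}$. By Lagrange inversion, the coefficient of $G^nu^kt^s/k!s!$ in $V$ is $n^{-1}(2nc)^{k+s}\e^{-s}$. On the other hand, it equals $nc_{n,s}$.
\end{proof}

\subsection{Proof of Theorem \ref{main-3}}
Put $p=k+s$. By \eqref{major} and Lemma \ref{Lagrange}, for $|\arg\e|\le\pi/4$ we have $h_{\beta,s}\sim D\,\e^{a}e^{b/\e}$, where
$$
D=n^{p-6}\,2^{-2p-4}\,\pi^{2p-n-4},\qquad a=6-n+s,\qquad b=\tfrac32n\pi^2.
$$
On the rest of the circle $|q|=e^{-\operatorname{Re}\e}$, the function $h_{\beta,s}$ is exponentially smaller than at its positive real point. Indeed, the quasimodular form $P^{-n}h_{\beta,s}$ is bounded by a power of $1/\operatorname{Re}\e$. Also, $\log(q^{1/2}P)-8q/(1-q^2)$ has non-negative coefficients, so on that arc $|P(q)|\le P(|q|)e^{-\delta/\operatorname{Re}\e}$ for some $\delta>0$.

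Now apply the saddle point method to Cauchy's integral on the circle with $\operatorname{Re}\e=\sqrt{b/m}$. The coefficient of $q^m$ in $h_{\beta,s}$ is asymptotic to
$$
\frac{D}{2\sqrt{\pi b}}\Bigl(\frac bm\Bigr)^{(2a+3)/4}e^{2\sqrt{bm}}.
$$
For $m=\beta^2/2n$ this is the stated formula. It is uniform in $\beta$, as there are finitely many classes $\mu$.

The same argument applies to $C_n$, with $\eta^{-12}$ in place of $P$. By \eqref{closed} we have $\nu(C_n)\ge nd$. So the leading term of $C_n$ is $c_n(\e)G_1^n$, where $c_n$ is a Laurent polynomial and $G_1=\exp(2\pi^2/\e+2\pi i\sigma-2\pi^2|z|^2/\e)$. At $z=0$, the first bracket in \eqref{closed} contributes to $c_n$ positive multiples of $\e^{-3}c_ic_{n-i}(1+O(\e))$, while the second contributes $O(\e^{-2})c_ic_{n-i}$. By induction, the leading coefficient of $c_n$ is positive. Hence $\log N(\beta)\sim2\pi\sqrt{\beta^2}$, which gives the ratio $\sqrt3/2$.\qed

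\section{Further remarks}
\subsection{Back to Bertini pairs}\label{Bertini}
Let $Y^\pm$ be obtained from a Bertini pair of real del Pezzo surfaces of degree 1 by blowing up the base point of the anticanonical pencil. The classification recalled in \cite{FK1} shows that $r^++r^-=8$. So, for $n=1$, Theorem \ref{main-2} gives
$$
h^{Y^+}h^{Y^-}=P^2\vartheta^8=\eta(2\tau)^{-12}.
$$
Thus \emph{for every Bertini pair, the product of the two real series is the complex series of Bryan and Leung in the variable $q^2$.} This is a multiplicative counterpart of the conservation law of \cite{FK1}.

The form $\vartheta^8=1-16q+\dots$ is the theta series of $E_8$ in which the vectors outside a sublattice $D_8$ are taken with the sign minus. Its coefficient $-16=112-128$ is the difference between the numbers of elliptic and hyperbolic lines on the surface with 240 real lines.

\subsection{Questions left open}
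We have proved Theorem \ref{main-3} only for $X$. For other real structures the leading terms cancel in Brugall\'e's formula, and a finer analysis is needed. Proposition \ref{start} says that the failure of modularity of $Z_{2,0}$ is measured by the complex series $\Phi_1$. We expect this to be the first case of a real holomorphic anomaly equation, parallel to that of \cite{OP}, but we do not prove one here.

\end{document}
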